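\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\Hess}{Hess}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The fundamental gap on positively curved surfaces]{A Short Proof of the Fundamental Gap Estimate on Positively Curved Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a convex domain of diameter $D$ in $\mathbb R^n$ or $\mathbb S^n$, the two lowest Dirichlet eigenvalues differ by at least $3\pi^2/D^2$. Khan, Tuerkoen and Wei extended this bound to surfaces of slowly varying positive curvature $\kappa$, up to an error proportional to the oscillation of $\kappa$. We give a short proof of their theorem. The main step is to apply the two-point maximum principle along a variation whose acceleration is determined by the first eigenfunction. A single inequality for the index form then replaces the long computations with Jacobi fields. The argument gives a smaller error term, and the only assumption it makes on derivatives of the curvature is a lower bound for $\Delta\log\kappa$.
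\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain in a smooth Riemannian manifold $(M,g)$, and let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of the problem
\[
-\Delta u_i=\lambda_iu_i \quad\text{in }\Omega,\qquad u_i=0\quad\text{on }\partial\Omega .
\]
We are interested in lower bounds for the \emph{fundamental gap} $\Gamma(\Omega)=\lambda_2-\lambda_1$ in terms of the diameter $D$. The domain will always be \emph{convex}: any two of its points are joined by a unique minimizing geodesic, and this geodesic lies in $\Omega$.

In $\mathbb R^n$, Singer, Wong, Yau and Yau \cite{SWYY} obtained such a bound from the log-concavity of $u_1$. The sharp inequality $\Gamma\ge 3\pi^2/D^2$ is due to Andrews and Clutterbuck \cite{AC}, who used a two-point maximum principle. Ni \cite{Ni} gave an elliptic version of their argument. The same inequality holds on $\mathbb S^n$ by work of Dai, He, Seto, Wang and Wei \cite{SWW,HW,DSW}. See \cite{GLL,CWY} for probabilistic proofs in constant curvature, and \cite{LST} for a recent spherical bound in terms of $\lambda_1$. In the presence of negative curvature, $D^2\Gamma$ can be arbitrarily small \cite{BCN,KN}.

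Surfaces are the natural setting for this method when the curvature varies. Indeed, Xia \cite{Xia} has shown that in higher dimensions, log-concavity of $u_1$ on all small convex domains forces the curvature to be constant. On surfaces of positive Gaussian curvature $\kappa$, Khan, Nguyen, Tuerkoen and Wei \cite{KNTW} proved log-concavity, and a gap estimate with leading term $\pi^2/D^2$, assuming a lower bound on $\Delta\log\kappa$. Khan, Tuerkoen and Wei \cite[Theorem 1.1]{KTW} then reached the sharp leading term. Their theorem states that if $0<\kl\le\kappa\le\ku$, and if $|\nabla\kappa|$ and $-\Delta\kappa$ are at most a certain constant $\alpha(\kl,\ku)>0$, then convex domains with $D\le\pi/(2\sqrt{\ku})$ satisfy
\begin{equation}\label{eq:KTW}
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}-(12+3\pi)(\ku-\kl).
\end{equation}
We give a short proof of this result in the following stronger form.

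\begin{thm}\label{thm:main}
Let $\Omega\subset(M^2,g)$ be a convex domain on which $0<\kl\le\kappa\le\ku$, with diameter $D\le\frac{\pi}{2\sqrt{\ku}}$. If
\begin{equation}\label{eq:hyp}
-\Delta\log\kappa\le\frac{\pi^2}{4D^2}\quad\text{on }\Omega,
\end{equation}
and in particular if $-\Delta\log\kappa\le\ku$, then
\[
\Gamma(\Omega)\ge\frac{3\pi^2}{D^2}-8(\ku-\kl).
\]
\end{thm}

Since $-\Delta\log\kappa=|\nabla\kappa|^2/\kappa^2-\Delta\kappa/\kappa$, this gives \eqref{eq:KTW} for every pair $\kl\le\ku$, with any $\alpha>0$ such that $\alpha^2/\kl^2+\alpha/\kl\le\ku$. It also covers the explicit curvature condition in \cite[Section 3]{KTW}. After nonnegative terms are discarded, that condition reads
\[
\frac{\sup|\nabla\kappa|^2}{\kl^2}+\frac{2\max\{0,-\inf\Delta\kappa\}}{\kl}<\frac{\ku}{2},
\]
which implies \eqref{eq:hyp}.

\subsection{The two-point function and its variations}

Write $u=u_1>0$, $\lambda=\lambda_1$ and $w=\log u$. For distinct $x,y\in\Omega$, let $s=d(x,y)/2$, let $\gamma:[-s,s]\to\Omega$ be the unit-speed minimizing geodesic from $x$ to $y$, and put
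\[
P(x,y)=\langle\nabla w(y),\gamma'(s)\rangle-\langle\nabla w(x),\gamma'(-s)\rangle .
\]
As in \cite{AC}, the gap estimate follows from an upper bound on $P$, called a modulus of concavity. We obtain one by applying the maximum principle to
\begin{equation}\label{eq:Z}
Z(x,y)=P(x,y)+m(x,y)+2\varphi(s).
\end{equation}
Here $-2m$ is the index form of the normal Jacobi field along $\gamma$ with boundary values $1$. The correction $m$ is the key idea of \cite{KTW}, where it is denoted $-\mathcal C$. Our proof differs from theirs in three ways.

First, we never compute the derivatives of $m$ normal to $\gamma$. Since $m$ is a maximum over test functions, freezing the test function gives a barrier. We displace each endpoint normally by $r+r^2w_z$, where $r$ is the variation parameter and $w_z$ is the derivative of $w$ normal to $\gamma$. With this choice, the terms containing the first normal derivative of $\kappa$ combine into an index form, which is bounded below by exactly the quantity we need.

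Second, the terms involving the derivative of $w$ along $\gamma$ are handled by completing one square. This requires no prior knowledge that $w$ is concave. It removes both the case analysis of \cite{KTW} and the continuity argument along curve shortening flow.

Third, our $\varphi$ is an elementary function, and the gap follows by testing with a sine. No auxiliary eigenvalue problem or parabolic comparison theorem is needed.

\subsection{Plan of the paper}

Section \ref{sec:jacobi} collects the facts we use about Jacobi fields. Section \ref{sec:moc} establishes the modulus of concavity, and Section \ref{sec:gap} deduces Theorem \ref{thm:main}. Three calculations along a fixed geodesic are stated in Section \ref{sec:moc} and carried out in Section \ref{sec:calc}. The appendix contains the routine reduction to smooth domains.

\section{Jacobi fields and the index form}\label{sec:jacobi}

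\subsection{Normalization and notation}

Theorem \ref{thm:main} is invariant under scaling, so we take $D=\pi/2$. With $\delta=\ku-\kl$, the hypotheses give
\begin{equation}\label{eq:norm}
0<\kappa\le1,\qquad 0\le\delta<1,\qquad \Delta\log\kappa\ge-1,
\end{equation}
and we must prove that $\Gamma\ge12-8\delta$. By Lemma \ref{lem:exhaust}, it suffices to prove this bound on smooth strictly convex subdomains. Thus, until the appendix, we assume that $\partial\Omega$ is smooth with positive geodesic curvature and that $\operatorname{diam}\Omega<\pi/2$, so that $s<\pi/4$. We also assume that $\gamma$ depends smoothly on $x\ne y$ in $\overline\Omega$ and is transversal to $\partial\Omega$ at any endpoint lying there.

We use Fermi coordinates $(t,z)\mapsto\exp_{\gamma(t)}(z\nu(t))$, where $\nu$ is a unit normal along $\gamma$. In these coordinates $g=G^2dt^2+dz^2$, where $G_{zz}=-\kappa G$, $G(t,0)=1$ and $G_z(t,0)=0$. Consequently, for any smooth function $f$,
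\begin{equation}\label{eq:lap}
\Delta f=f_{tt}+f_{zz},\qquad|\nabla f|^2=f_t^2+f_z^2\qquad\text{on }\gamma .
\end{equation}
For functions along $\gamma$ we write
\[
f'=f_t,\qquad [f]=f(s)-f(-s),\qquad\int f=\int_{-s}^sf\,dt,\qquad I(f)=\int(f'^2-\kappa f^2).
\]
On a function of $s$ alone, such as $\varphi$, a prime is the ordinary derivative. Dots denote derivatives in a variation parameter $r$ at $r=0$.

A \emph{Jacobi field} will mean a solution of $Y''+\kappa Y=0$. If the endpoints move to $(\pm s,rY(\pm s))$, the variation formulas for length give
\begin{equation}\label{eq:second}
\dot s=0,\qquad 2\ddot s=I(Y).
\end{equation}

\subsection{Comparison estimates}

The operator $\partial_t^2+\kappa$ has the positive supersolution $\cos t$ on $[-s,s]$, so it obeys the maximum principle. Let $J$ be the Jacobi field with $J(\pm s)=1$, and set
\[
a=J'(-s),\qquad b=-J'(s),\qquad m=\frac{a+b}2,\qquad n=n(s)=\sqrt{\kl}\tan(\sqrt{\kl}\,s).
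\]
Thus $n$ is the value of $m$ in constant curvature $\kl$. Integrating by parts,
\begin{equation}\label{eq:m}
2m=-[J']=\int\kappa J=-I(J).
\end{equation}

\begin{lem}\label{lem:jacobi}
We have $1\le J\le\sqrt2$ and $n\le a,b\le\tan s\le1$. Every $f\in C^1([-s,s])$ satisfies
\begin{equation}\label{eq:picone}
I(f)\ge[J'f^2].
\end{equation}
Moreover, $0\le m-n\le\frac\delta2\tan2s$.
\end{lem}

\begin{proof}
The maximum principle gives
\[
\frac{\cos(\sqrt{\kl}\,t)}{\cos(\sqrt{\kl}\,s)}\le J(t)\le\frac{\cos t}{\cos s},
\]
with equality at $t=\pm s$. The bounds on $J$, $a$ and $b$ follow, and so does $m\ge n$. Inequality \eqref{eq:picone} is obtained by integrating Picone's identity
\[
f'^2-\kappa f^2=(f^2J'/J)'+(f'-fJ'/J)^2 .
\]
The same inequality for the constant curvature $\kl$, applied to the function $J$, gives $\int(J'^2-\kl J^2)\ge-2n$. Hence
\[
2m-2n\le\delta\int J^2\le2\delta s(1+\tan^2s)\le\frac{2\delta\tan s}{1-\tan^2s}=\delta\tan2s.\qedhere
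\]
\end{proof}

\section{A modulus of concavity for \texorpdfstring{$\log u$}{log u}}\label{sec:moc}

In this section $Z$ is the function \eqref{eq:Z}, where $\varphi$ is smooth on $[0,\pi/4)$ and $\varphi(0)=0$. We first find the inequality that holds at a maximum of $Z$. We then choose $\varphi$ so that this inequality fails wherever $Z>0$.

\subsection{Behavior near the boundary}

The following argument is standard; compare \cite{AC,SWW}.

\begin{lem}\label{lem:boundary}
If $\sup Z>0$, then the supremum is attained at a pair of distinct points of $\Omega$.
\end{lem}

\begin{proof}
By the Hopf lemma, $\nabla u$ is a nonzero inward normal along $\partial\Omega$. By strict convexity, $\Hess u$ is negative on vectors tangent to $\partial\Omega$. Therefore $\Hess u-C\,du\otimes du$ is negative definite near $\partial\Omega$ for some large $C$, and so is $u\Hess w=\Hess u-u^{-1}du\otimes du$. Thus $\Hess w$ is bounded above on $\Omega$. Since $P=\int w''$, we get $Z\le C's$, so a maximizing sequence stays away from the diagonal.

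Away from the diagonal, transversality shows that each of the two terms of $P$ tends to $-\infty$ when the corresponding endpoint approaches $\partial\Omega$. As $m+2\varphi$ is bounded, the sequence also stays away from the boundary.
\end{proof}

\subsection{The inequality at an interior maximum}

We use one variation normal to $\gamma$ and one tangent to it. The next three lemmas, proved in Section \ref{sec:calc}, describe these variations and bound the curvature terms they produce. Put $V=w_{zz}+w_z^2$ along $\gamma$. By \eqref{eq:lap}, the eigenvalue equation $\Delta w+|\nabla w|^2=-\lambda$ becomes
\begin{equation}\label{eq:V}
V=-\lambda-w''-w'^2 .
\end{equation}

\begin{lem}\label{lem:normal}
Move the endpoints to $\bigl(\pm s,\ r+r^2w_z(\pm s,0)\bigr)$. Then $\dot s=0$, $\ddot s=-m$, and
\[
\ddot P+\ddot m\ge\bigl[V'+2J'V+(\kappa-J'^2)w'\bigr]+\frac12\int(\kappa_{zz}-\kappa^2)J^4 .
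\]
\end{lem}

\begin{lem}\label{lem:tangent}
If one endpoint moves outward along $\gamma$ at unit speed, then $2\dot m$ is the value of $\kappa+J'^2$ at that endpoint. If both endpoints do so, then
\[
\ddot m\ge\Bigl[\frac12\kappa'-J'(\kappa+J'^2)\Bigr]-\frac{(a-b)^2}{s}.
\]
\end{lem}

\begin{lem}\label{lem:error}
Under the assumptions \eqref{eq:norm},
\[
E:=\frac12[\kappa']+\frac12\int(\kappa_{zz}-\kappa^2)J^4-\frac{(a-b)^2}{s}-\frac{[\kappa]^2}{4m}>-16m .
\]
\end{lem}

\begin{prop}\label{prop:max}
Suppose that $Z$ has a local maximum at a pair of distinct points of $\Omega$. Then at this pair, for some $\hat\kappa$ with $\kl\le\hat\kappa\le\ku$,
\begin{equation}\label{eq:max}
2\varphi''+2\varphi'(P-3m)+nP^2+2\hat\kappa P+4m(\lambda-4)<0 .
\end{equation}
\end{prop}

\begin{proof}
Moving one endpoint at a time along $\gamma$, we find from Lemma \ref{lem:tangent} that
\begin{equation}\label{eq:first}
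-2w''=\kappa+J'^2+2\varphi'\qquad\text{at }t=\pm s .
\end{equation}
When both endpoints move outward, $\ddot Z=[w''']+\ddot m+2\varphi''\le0$. For the variation of Lemma \ref{lem:normal}, $\ddot Z=\ddot P+\ddot m-2m\varphi'\le0$. Adding these two inequalities gives
\begin{multline*}
0\ge\bigl[w'''+V'+2J'V+(\kappa-J'^2)w'-J'(\kappa+J'^2)\bigr]\\
+2\varphi''-2m\varphi'+\frac{[\kappa]^2}{4m}+E .
\end{multline*}
By \eqref{eq:V},
\[
w'''+V'+2J'V=-2w''(w'+J')-2J'(\lambda+w'^2).
\]
Substituting \eqref{eq:first}, and using $[w']=P$ and $[J']=-2m$, we obtain
\begin{equation}\label{eq:almost}
0\ge\bigl[2\kappa w'-2J'w'^2\bigr]+\frac{[\kappa]^2}{4m}+2\varphi''+2\varphi'(P-3m)+4m\lambda+E .
\end{equation}

Write $p=-w'(-s)$ and $q=w'(s)$, so that $P=p+q$, and let
\[
\hat\kappa=\frac{b\kappa(x)+a\kappa(y)}{a+b}.
\]
The sum of the first two terms on the right of \eqref{eq:almost} is
\begin{multline*}
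2ap^2+2bq^2+2\kappa(x)p+2\kappa(y)q+\frac{[\kappa]^2}{4m}\\
=\frac{ab}{m}P^2+2\hat\kappa P+\frac1m\Bigl(ap-bq-\frac{[\kappa]}2\Bigr)^2 .
\end{multline*}
Since $ab/m\ge\min\{a,b\}\ge n$ and $E>-16m$, inequality \eqref{eq:max} follows.
\end{proof}

\subsection{A lower bound for the first eigenvalue}

To use \eqref{eq:max} we need the analogue of the planar inequality $\lambda\ge2\pi^2/D^2$. It has a direct two-point proof.

\begin{lem}\label{lem:lambda}
We have $\lambda\ge8$.
\end{lem}

\begin{proof}
The function $w(x)+w(y)-2\log\cos2s$ attains its maximum in $\Omega\times\Omega$. Suppose first that this happens with $x=y$. Then $\nabla w(x)=0$, and moving the two points apart along any geodesic gives $\Hess w\le-4g$ at $x$. Hence $\lambda=-\Delta w(x)\ge8$.

Otherwise, put $\tau=\tan2s$. The first-order conditions give $|\nabla w|=2\tau$ at both points. Moving both points outward along $\gamma$ gives
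\[
w_{tt}(x)+w_{tt}(y)\le-8(1+\tau^2).
\]
Let $Y$ be the Jacobi field with $Y(\pm s)=\pm1$. Then $I(Y)\ge\int(Y'^2-4Y^2)\ge4/\tau$, because for $s<\pi/4$ the middle integral is minimized, with these boundary values, by $\sin2t/\sin2s$. So \eqref{eq:second} gives
\[
w_{zz}(x)+w_{zz}(y)\le-2\tau I(Y)\le-8 .
\]
The sum of the two displayed inequalities is $-2\lambda-8\tau^2\le-16-8\tau^2$.
\end{proof}

\subsection{Choosing the modulus}

Set
\[
\tau=\tan2s,\qquad\psi=2(1-\delta)\tau,\qquad\varphi=\psi-n .
\]
The function $2\tau$ comes from the Euclidean modulus of \cite{AC}, and the shift by $n$ follows \cite{SWW,KTW}. The factor $1-\delta$ will absorb the oscillation of the curvature. From $\psi'=4(1-\delta)(1+\tau^2)$ we get
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi''-2\psi\psi'=4\delta\tau\psi',\qquad\psi'-\psi^2=4(1-\delta)+2\delta\tau\psi,\\
0\le4\psi\le\psi',\qquad2\psi\le\tau\psi' .
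\end{gathered}
\end{equation}

\begin{thm}\label{thm:moc}
For this choice of $\varphi$ we have $Z\le0$. In particular, for all distinct $x,y\in\Omega$,
\[
P-m\le-4(1-\delta)\tan2s .
\]
\end{thm}

\begin{proof}
The second claim follows from the first because $m\ge n$. If the first fails, then $Z$ has a positive interior maximum by Lemma \ref{lem:boundary}. At this maximum write
\[
m=n+\eta,\qquad P=n-2\psi+e .
\]
Then $0\le\eta\le\delta\tau/2$ by Lemma \ref{lem:jacobi}, and $e=Z-\eta>-\eta$. The left side of \eqref{eq:max} equals $A+B$, where
\begin{align*}
A&=2\varphi''+2\varphi'(P-3n)+nP^2+2\kl P,\\
B&=-6\eta\varphi'+2(\hat\kappa-\kl)P+4m(\lambda-4).
\end{align*}
Expand $A$ using $n'=\kl+n^2$ and $n''=2nn'$. Together with \eqref{eq:psi} and $0\le n\le1$, this gives
\begin{align*}
A&=2(\psi''-2\psi\psi')-4n(\psi'-\psi^2)+2e(\psi'-2n\psi)+n(e^2+n^2+2\kl)\\
&\ge8\delta\tau(\psi'-n\psi)-16n-2\eta\psi'\\
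&\ge6\delta\tau\psi'-16n-2\eta\psi' .
\end{align*}
Since $\varphi'\le\psi'$, $P\ge-2\psi-\eta$ and $\lambda\ge8$, we also have
\[
B\ge-6\eta\psi'-2\delta(2\psi+\eta)+16m .
\]
Therefore
\[
A+B\ge(6\delta\tau-8\eta)\psi'-4\delta\psi+14\eta\ge2\delta(\tau\psi'-2\psi)\ge0,
\]
which contradicts Proposition \ref{prop:max}.
\end{proof}

\section{The gap estimate}\label{sec:gap}

We pass from the modulus of concavity to the gap by an elliptic form of the argument of Andrews and Clutterbuck; compare \cite{Ni,SWW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Following \cite{SWYY}, consider $v=u_2/u$. This function is nonconstant, and it is smooth on $\overline\Omega$ because $\nabla u\ne0$ on $\partial\Omega$. It satisfies
\[
\Delta v+2\langle\nabla w,\nabla v\rangle=-\Gamma v .
\]
Multiplying this equation by $u$ shows that the normal derivative of $v$ vanishes on $\partial\Omega$. Let
\[
c_0=\sup_{x\ne y}\frac{v(y)-v(x)}{\sin2s}\in(0,\infty),
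\]
fix $0<c<c_0$, and put $F(s)=c\sin2s$. Then $v(y)-v(x)-F(s)$ has a positive maximum on $\overline\Omega\times\overline\Omega$, necessarily with $x\ne y$. Neither point lies on $\partial\Omega$: moving such a point along the inward normal leaves $v$ unchanged to first order, while $F(s)$ has negative derivative by transversality.

At the maximum, $\nabla v=\frac12F'\gamma'$ at both endpoints. Moving the endpoints outward along $\gamma$ gives $[v_{tt}]\le F''$, and \eqref{eq:second} with $Y=J$ gives $[v_{zz}]\le-mF'$. By Theorem \ref{thm:moc},
\[
-\Gamma[v]\le F''+(P-m)F'\le F''-4(1-\delta)\tan(2s)F'=-(12-8\delta)\,c\sin2s .
\]
Since $[v]\le c_0\sin2s$, it follows that $\Gamma c_0\ge(12-8\delta)c$. Letting $c\to c_0$ gives $\Gamma\ge12-8\delta$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:normal}, \ref{lem:tangent} and \ref{lem:error}}\label{sec:calc}

\subsection{The normal variation}

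This is the main step. It uses \eqref{eq:picone} twice, first to build a barrier for $m$ and then to control the acceleration of the geodesics.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
For small $r$, the geodesic joining the displaced endpoints is a graph $z=h(r,t)$ over the original interval, with $h(0,\cdot)=0$. Its length element is $\sigma\,dt$, where $\sigma=(G^2+h'^2)^{1/2}$, and it satisfies $(h'/\sigma)'=GG_z/\sigma$. Since
\[
G=1-\tfrac12\kappa z^2-\tfrac16\kappa_zz^3+O(z^4),
\]
with coefficients evaluated on $\gamma$, this equation reads $h''+\kappa h=-\frac12\kappa_zh^2+O(r^3)$. Hence
\[
h=rJ+\tfrac12r^2Q+O(r^3),\qquad\sigma=1+\tfrac12r^2(J'^2-\kappa J^2)+O(r^3),
\]
where
\begin{equation}\label{eq:Q}
Q''+\kappa Q=-\kappa_zJ^2,\qquad Q=2w_z\ \text{ at }t=\pm s .
\end{equation}
Integrating $\sigma$ gives $\dot s=0$ and $\ddot s=\frac12I(J)=-m$.

The unit tangent of the graph is $(\partial_t+h'\partial_z)/\sigma$, so $P=\bigl[(w_t+h'w_z)/\sigma\bigr]$, with the derivatives of $w$ evaluated at $(t,h)$. Differentiating twice in $r$, and noting that $V'=w_{tzz}+2w_zw_{tz}$, we get
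\begin{equation}\label{eq:Pdd}
\begin{aligned}
\ddot P&=\bigl[w_{tzz}+Qw_{tz}+2J'w_{zz}+Q'w_z+(\kappa-J'^2)w_t\bigr]\\
&=\bigl[V'+2J'w_{zz}+(\kappa-J'^2)w'\bigr]+\tfrac12[QQ'] .
\end{aligned}
\end{equation}

Next, apply \eqref{eq:picone} on the displaced geodesic to the fixed function $J(t)$, which equals $1$ at both ends. This gives
\[
2m(r)\ge\int\Bigl(\kappa(t,h)J^2\sigma-\frac{J'^2}{\sigma}\Bigr),
\]
with equality at $r=0$. Both sides are smooth in $r$, so we may compare their second derivatives:
\begin{equation}\label{eq:mdd}
2\ddot m\ge\int\bigl(\kappa_{zz}J^4+\kappa_zJ^2Q+J'^4-\kappa^2J^4\bigr).
\end{equation}

By \eqref{eq:Q} and \eqref{eq:picone}, the terms involving $Q$ in the resulting bound for $\ddot P+\ddot m$ add up to
\[
\frac12[QQ']+\frac12\int\kappa_zJ^2Q=\frac12I(Q)\ge\frac12[J'Q^2]=[2J'w_z^2].
\]
This turns $2J'w_{zz}$ in \eqref{eq:Pdd} into $2J'V$. Discarding $J'^4$ in \eqref{eq:mdd} proves the lemma.
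\end{proof}

\subsection{The tangential variation}

The identities in the next proof also appear in \cite{KTW}. We derive them from the constancy of a Wronskian.

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Replace the interval $[-s,s]$ by $[-s-\xi r,\,s+\zeta r]$. Differentiating the boundary conditions for $J$ shows that $Y=\dot J$ is the Jacobi field with $Y(-s)=\xi a$ and $Y(s)=\zeta b$. The Wronskian $W=Y'J-YJ'$ is constant, so
\begin{align*}
\dot a&=\xi\kappa(x)+Y'(-s)=\xi(\kappa(x)+a^2)+W,\\
\dot b&=\zeta\kappa(y)-Y'(s)=\zeta(\kappa(y)+b^2)-W .
\end{align*}
Adding these proves the first claim.

Now take $\xi=\zeta=1$. The formula $2\,dm/dr=\kappa(x)+a^2+\kappa(y)+b^2$ holds for all small $r$, and differentiating it gives
\[
\ddot m=\frac12[\kappa']+a\dot a+b\dot b=\Bigl[\frac12\kappa'-J'(\kappa+J'^2)\Bigr]-W(b-a).
\]
Finally, $b-a=[Y/J]=W\int J^{-2}$, and $\int J^{-2}\ge s$ because $J^2\le2$. Hence $W(b-a)\le(a-b)^2/s$.
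\end{proof}

\subsection{The curvature terms}

As in the one-point computation of \cite{KNTW}, the term left over from completing the square combines with $\Delta\kappa$ to give $\Delta\log\kappa$.

\begin{proof}[Proof of Lemma \ref{lem:error}]
We have $\kappa_{zz}=\Delta\kappa-\kappa''$ by \eqref{eq:lap}. Two integrations by parts give
\[
\frac12[\kappa']-\frac12\int\kappa''J^4=2\int\kappa'J^3J'=2[\kappa J']-6\int\kappa J^2J'^2+2\int\kappa^2J^4 .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:m} and $J\ge1$,
\[
[\kappa]^2\le\Bigl(\int\kappa\Bigr)\Bigl(\int\frac{\kappa'^2}{\kappa}\Bigr)\le2m\int\frac{|\nabla\kappa|^2}{\kappa}J^4 .
\]
Since $\Delta\kappa-|\nabla\kappa|^2/\kappa=\kappa\Delta\log\kappa\ge-\kappa$, it follows that
\[
-E\le\frac12\int\kappa J^4-2[\kappa J']+6\int\kappa J^2J'^2+\frac{(a-b)^2}{s}.
\]
We bound these four terms using \eqref{eq:m}, Lemma \ref{lem:jacobi} and the identity $3\kappa JJ'^2=-(J'^3)'$:
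\begin{align*}
\frac12\int\kappa J^4&\le\sqrt2\int\kappa J=2\sqrt2\,m,\\
-2[\kappa J']&=2a\kappa(x)+2b\kappa(y)\le4m,\\
6\int\kappa J^2J'^2&\le6\sqrt2\int\kappa JJ'^2=2\sqrt2\,(a^3+b^3)\le4\sqrt2\,m,\\
\frac{(a-b)^2}{s}&\le(a+b)\frac{\tan s}{s}\le2\sqrt2\,m .
\end{align*}
Thus $-E\le(4+8\sqrt2)m<16m$.
\end{proof}

\begin{thebibliography}{KNTW25}

\bibitem[AC11]{AC}
B.~Andrews and J.~Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem[BCN+22]{BCN}
T.~Bourni, J.~Clutterbuck, X.~H. Nguyen, A.~Stancu, G.~Wei and V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, Ann. Henri Poincar\'e \textbf{23} (2022), 595--614.

\bibitem[CG72]{CG}
J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

\bibitem[CWY23]{CWY}
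G.~Cho, G.~Wei and G.~Yang, \emph{Probabilistic method to fundamental gap problems on the sphere}, arXiv:2310.02808.

\bibitem[DSW21]{DSW}
X.~Dai, S.~Seto and G.~Wei, \emph{Fundamental gap estimate for convex domains on sphere---the case $n=2$}, Comm. Anal. Geom. \textbf{29} (2021), 1095--1125.

\bibitem[GLL13]{GLL}
F.~Gong, H.~Li and D.~Luo, \emph{A probabilistic proof of the fundamental gap conjecture via the coupling by reflection}, arXiv:1303.2459.

\bibitem[GW76]{GW76}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Math. \textbf{137} (1976), 209--245.

\bibitem[GW79]{GW79}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem[HW20]{HW}
C.~He and G.~Wei, \emph{Fundamental gap of convex domains in the spheres}, with an appendix by Q.~S. Zhang, Amer. J. Math. \textbf{142} (2020), 1161--1191.

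\bibitem[KN24]{KN}
G.~Khan and X.~H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, Ann. Henri Poincar\'e \textbf{25} (2024), 4855--4887.

\bibitem[KNTW25]{KNTW}
G.~Khan, X.~H. Nguyen, M.~Tuerkoen and G.~Wei, \emph{Log-concavity and fundamental gaps on surfaces of positive curvature}, Comm. Anal. Geom. \textbf{33} (2025), 239--260.

\bibitem[KTW23]{KTW}
G.~Khan, M.~Tuerkoen and G.~Wei, \emph{Modulus of concavity and fundamental gap estimates on surfaces}, arXiv:2306.06053.

\bibitem[LST26]{LST}
Z.~Lu, S.~Seto and M.~Tuerkoen, \emph{A sharp fundamental gap estimate on spheres in terms of the principal eigenvalue}, arXiv:2612.27658.

\bibitem[Ni13]{Ni}
L.~Ni, \emph{Estimates on the modulus of expansion for vector fields solving nonlinear equations}, J. Math. Pures Appl. (9) \textbf{99} (2013), 1--16.

\bibitem[SWW19]{SWW}
S.~Seto, L.~Wang and G.~Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. \textbf{112} (2019), 347--389.

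\bibitem[SWYY85]{SWYY}
I.~M. Singer, B.~Wong, S.-T. Yau and S.~S.-T. Yau, \emph{An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 319--333.

\bibitem[Xia26]{Xia}
Y.~Xia, \emph{A characterization of constant nonnegative sectional curvature via quasi-concavity of first Dirichlet eigenfunctions}, arXiv:2612.36275.

\end{thebibliography}

\appendix

\section{Approximation by smooth strictly convex domains}

Here we justify the regularity assumed in Section \ref{sec:jacobi}. We use the smoothing theorem of Greene and Wu \cite{GW76,GW79} in the following form. Suppose that a continuous function on a Riemannian manifold has distributional second derivative at least $c>0$ along every unit-speed geodesic. Then it can be uniformly approximated by smooth functions with positive definite Hessian.

\begin{lem}\label{lem:exhaust}
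Let $\Omega\subset M^2$ be a convex domain of diameter $\pi/2$ on which $0<\kl\le\kappa\le1$. Then $\Omega$ is an increasing union of smooth convex domains $\Omega_j\Subset\Omega$ of diameter less than $\pi/2$, and $\Gamma(\Omega_j)\to\Gamma(\Omega)$. Each $\partial\Omega_j$ has positive geodesic curvature. The minimizing geodesic between distinct points of $\overline{\Omega_j}$ depends smoothly on them and is transversal to $\partial\Omega_j$ at any endpoint lying there.
\end{lem}

\begin{proof}
Minimizing geodesics between points of $\Omega$ are unique, and they have no conjugate points because $\kappa\le1$. So no point of $\Omega$ is a cut point of another. It follows that these geodesics depend smoothly on their endpoints and that every geodesic segment in $\Omega$ is minimizing. Since such segments can be extended, $d<\pi/2$ on $\Omega\times\Omega$. Likewise $\rho=d(\cdot,\partial\Omega)\le\pi/4$.

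We claim that $-\log\rho$ satisfies the hypothesis of the smoothing theorem; the argument goes back to \cite{CG}. Fix $x\in\Omega$ and a shortest segment from $x$ to $\partial\Omega$, ending at $x^*$. Let $\beta$ be a short geodesic arc through $x^*$ perpendicular to this segment. The arc $\beta$ misses $\Omega$. Otherwise $\Omega$ would contain a nearby point on the far side of $\beta$. The geodesic from that point through $x^*$ continues into $B(x,\rho(x))\subset\Omega$, and convexity would give $x^*\in\Omega$.

The arc $\beta$ has no focal points along the segment, so its normal Fermi coordinate $\tilde\rho$ is smooth near $x$. We have $\tilde\rho\ge\rho$, with equality at $x$. The Riccati equation gives $\Hess\tilde\rho\le-\kl\tilde\rho\,(g-d\tilde\rho^2)$ at $x$. Thus $-\log\tilde\rho$ touches $-\log\rho$ from below at $x$, and at this point
\[
\Hess(-\log\tilde\rho)\ge\kl(g-d\tilde\rho^2)+\tilde\rho^{-2}d\tilde\rho^2\ge\kl g .
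\]
As $x$ was arbitrary, the claim holds with $c=\kl$.

We obtain a smooth function $f$ on $\Omega$ with $\Hess f>0$ that tends to $+\infty$ at $\partial\Omega$. For large $j$, the sublevel sets $\Omega_j=\{f<j\}$ have the stated geometric properties, since $f$ is strictly convex along geodesics. Every compact subset of $\Omega$ lies in some $\Omega_j$, so the min-max principle gives $\lambda_i(\Omega_j)\to\lambda_i(\Omega)$ for each $i$.
\end{proof}

\end{document}
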